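\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wa}{\widehat\alpha}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Interpolation, the Gale transform, and the Verlinde formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the least degree of a form that vanishes to a given order at $s\ge n+4$ points of $\PP^n$ and, dually, the algebra $A$ defined by the $a$-th powers of $s$ linear forms. Suppose that the Gale transform of the points lies on a smooth curve of degree $k$ and genus $g\ge 2$, and that $s$ is large compared to $k$ and $a$. We show that the regularity of $A$ is $\lfloor (s-k)(a-1)/2\rfloor$. If $(s-k)(a-1)$ is even, then the last nonzero value of the Hilbert function of $A$ is the Verlinde number of genus $g$ and level $a-1$. The proofs rest on a construction that turns a hypersurface with multiple points into plane curves with multiple points. It also gives the order of magnitude of the second order term in the Waldschmidt constant of $n+4$ very general points, as well as a Castelnuovo lemma: if $n\ge 8$, then $n+5$ or more points in linearly general position have Waldschmidt constant less than $\frac{n+1}{n-1}$ precisely when they lie on a rational normal curve.
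\end{abstract}

\maketitle

\section{Introduction}

This paper is about Hermite interpolation at few points, ideals generated by powers of linear forms, and the role of the Verlinde formula in both subjects.

Let $Z=\{P_1,\ldots,P_s\}$ be a set of points spanning complex projective space $\PP^n$. The interpolation problem asks for the least degree $\alpha(I_Z^{(m)})$ of a nonzero form vanishing to order at least $m$ on $Z$. Its asymptotic version asks for the Waldschmidt constant $\wa(I_Z)=\lim_m\alpha(I_Z^{(m)})/m$. If $\ell_1,\ldots,\ell_s\in R=\C[x_0,\ldots,x_n]$ are the linear forms dual to the points, then the problem amounts to finding the regularity, that is, the top degree, of the algebras
\[
A=R/(\ell_1^a,\ldots,\ell_s^a).
\]
Nagel and Trok \cite{NT} treated sets of $n+2$ points and sets of $n+3$ points in linearly general position. In the latter case with $n$ even they found that $\reg A=(n+2)(a-1)/2$ and that $A$ is one-dimensional in this degree. The conjectures to which they applied their results have since been proved in \cite{BoL} and \cite{HS}. Moreover, the whole Hilbert function is now known for points on a rational normal curve \cite{LPS}. At the other extreme, the Waldschmidt constant of $s\ge 3^n$ very general points is $s^{1/n}$ (see \cite{OAI,Ito}).

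A new situation begins at $s=n+4$. Such points need not lie on a rational normal curve. For $n\ge5$ and very general points, the Cox ring of the blow-up is not finitely generated \cite{Mu}. The birational geometry of this blow-up has been studied by means of rank two sheaves on a blown-up plane, in \cite{CCF} for $n=4$ and recently in \cite{ACKM} in general. We refer to \cite{BoL2} for recent work on the algebraic side. The plane enters through the Gale transform, which associates to $Z$ a set $Z'$ of $s$ points in $\PP^{s-n-2}$.

We show that curves through $Z'$ govern interpolation at $Z$. Assume that $Z'$ lies on a smooth curve of degree $k$ and genus $g\ge 1$. By Theorem~\ref{thm:reg}, one has
\[
\reg A=\left\lfloor\frac{(s-k)(a-1)}{2}\right\rfloor
\quad\text{and}\quad
\alpha(I_Z^{(m)})=\left\lceil\frac{(s-k)m}{s-k-2}\right\rceil ,
\]
provided $a\le s/k^2$ and $2m\le (s-k-2)\lfloor s/k^2\rfloor$, respectively. Our main result, Theorem~\ref{thm:Verlinde}, gives the Hilbert function in the top degree. If $g\ge2$, $s\ge 7k^3a^2$, and $(s-k)(a-1)$ is even, then
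\[
\dim [A]_{\reg A}=\left(\frac{a+1}{2}\right)^{g-1}\sum_{i=1}^{a}(-1)^{(s-k)(i+1)}\left(\sin\frac{i\pi}{a+1}\right)^{2-2g}.
\]
This is the Verlinde number of the curve. For example, take $n+4$ points whose Gale transform lies on a smooth plane quartic, with $n$ large and even. Then the Hilbert function of the quotient by the squares ends in degree $n/2$ with the value $8$. The Verlinde formula is known to compute spaces of forms that vanish to high order along an entire curve, by work of Bertram \cite{Be} and Thaddeus \cite{Th}. For $n+3$ points it appears in work of Sturmfels and Xu \cite{SX}. In our theorem only finitely many points are given, as few as $n+4$, and the curve lives on the other side of Gale duality.

The main tool is Proposition~\ref{prop:transfer}. From a hypersurface with multiple points at $Z$ it extracts plane curves with multiple points at $Z'$. It needs no genericity, and so it also gives a converse: if $n+4$ points have a small Waldschmidt constant, then half of $Z'$ lies on a curve of small degree (Theorem~\ref{thm:n+4}). For $n+4$ very general points we obtain in Theorem~\ref{thm:general}
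\[
\wa(I_Z)=1+\frac{2}{n+2-\tau},\qquad\text{where }\ \sqrt{\tfrac{n-2}{3}}\le\tau<\sqrt{n+4}+2 .
\]
We do not determine the exact value of $\tau$. Finally, Castelnuovo's lemma recognizes a rational normal curve from the quadrics through $2n+3$ points. Theorem~\ref{thm:Castelnuovo} recognizes it from the Waldschmidt constant of only $n+5$ points.

Section~\ref{sec:prep} contains notation and three lemmas. The passage to plane curves is carried out in Section~\ref{sec:n+4}. We compute regularities and initial degrees in Section~\ref{sec:curve} and prove the Verlinde formula for $A$ in Section~\ref{sec:Verlinde}. The Castelnuovo lemma is the subject of Section~\ref{sec:Castelnuovo}. The last section lists some questions.

\section{Preparatory Results}\label{sec:prep}

We work over $\C$. Let $Z=\{P_1,\ldots,P_s\}$ span $\PP^n$, where $s\ge n+4$. Choose vectors $v_i$ representing the points, and let $W$ be the kernel of
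\[
\pi:\C^s\to\C^{n+1},\qquad t\mapsto t_1v_1+\cdots+t_sv_s .
\]
Let $q_i\in W^*$ be the $i$-th coordinate function. If the $q_i$ are nonzero, they define points $Q_i$ in $\PP(W^*)=\PP^{s-n-2}$. These form the \emph{Gale transform} $Z'$ of $Z$. Whenever we speak of $Z'$, it is understood that the $Q_i$ are defined and distinct. Thus $W$ consists of the vectors $(L(q_1),\ldots,L(q_s))$, where $L$ is a linear form. By rescaling the $v_i$, one may replace the $q_i$ by any other representatives of the $Q_i$. We use two classical facts (see \cite{EP}). The set $Z$ is in linearly general position if and only if $Z'$ is. In this case, $Z$ lies on a rational normal curve if and only if $Z'$ does.

For a subspace $U\subset\C^s$ and integers $d\ge0$ and $\lambda\ge1$, let $T_U(d,\lambda)$ be the space of forms $f\in\C[t_1,\ldots,t_s]$ of degree $d$ that have degree at most $\lambda$ in each variable and are invariant under translation by $U$. We call
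\[
\mu=s\lambda-2d
\]
the \emph{weight} of these forms. The following description goes back to Nagata (see \cite{Mu,SX}) and to Emsalem and Iarrobino \cite{EI}. We put $I_Z^{(m)}=R$ if $m\le 0$.

\begin{lemma}\label{lem:dictionary}
The spaces $T_W(d,\lambda)$, $[I_Z^{(d-\lambda)}]_d$, and $[R/(\ell_1^{\lambda+1},\ldots,\ell_s^{\lambda+1})]_d$ have the same dimension.
\end{lemma}

\begin{proof}
The $W$-invariant forms of degree $d$ are the forms $F\circ\pi$ with $F\in[R]_d$. Such a form has degree at most $\lambda$ in $t_i$ if and only if $\partial_{v_i}^{\lambda+1}F=0$, and this means $\mult_{P_i}F\ge d-\lambda$. The comparison with the third space is apolarity.
\end{proof}

Let $\tau(Z)$ be the infimum of $\mu/\lambda$ over all $(d,\lambda)$ with $T_W(d,\lambda)\neq0$. By Lemma~\ref{lem:dictionary}, the supremum of $d/\lambda$ over these pairs is $\wa(I_Z)/(\wa(I_Z)-1)$. Hence
\begin{equation}\label{eq:tau}
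\wa(I_Z)=1+\frac{2}{s-2-\tau(Z)} .
\end{equation}

Our next lemma says that a translation invariant form has a monomial with many small exponents.

\begin{lemma}\label{lem:average}
Let $G\in\C[u_1,\ldots,u_s]$ be a nonzero form of degree at most $\lambda$ in each variable. Assume that $G$ is invariant under translation by a vector none of whose entries is zero. Then, for every non-increasing function $\varphi:\{0,\ldots,\lambda\}\to\mathbb{R}$, some monomial $u^\beta$ of $G$ satisfies
\[
\sum_{i=1}^s\varphi(\beta_i)\ \ge\ \frac{s}{\lambda+1}\sum_{h=0}^{\lambda}\varphi(h).
\]
\end{lemma}

\begin{proof}
Rescaling the variables, we may assume that the vector is $(1,\ldots,1)$. The operators $\partial_u$ and $\lambda u-u^2\partial_u$ make the polynomials in $u$ of degree at most $\lambda$ into an irreducible $\mathfrak{sl}_2$-module $V$. The form $G$ is a highest weight vector in $V^{\otimes s}$. The submodule $N$ it generates is spanned by the images of $G$ under the powers of $\sum_i(\lambda u_i-u_i^2\partial_{u_i})$. Thus every monomial occurring in $N$ is a multiple of a monomial of $G$. Since $\varphi$ is non-increasing, it suffices to find a suitable monomial occurring in $N$.

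Give $V$ an $SU(2)$-invariant inner product. The monomials are then orthogonal. Let $\Pi$ be the orthogonal projection of $V^{\otimes s}$ onto $N$, and let $D$ be the operator that multiplies $u^\beta$ by $\sum_i\varphi(\beta_i)$. By Schur's lemma, the partial trace of $\Pi$ over all factors but one is the scalar $\dim N/(\lambda+1)$. Hence $\tr(\Pi D)/\dim N$ equals the right-hand side of the asserted inequality. On the other hand, it is a weighted average of the eigenvalues of $D$ on the monomials occurring in $N$.
\end{proof}

We also need a bound for the order of vanishing along a curve through the points. Its proof is a form of the pointing bundle construction in \cite{ALY}.

\begin{lemma}\label{lem:along curve}
Let $0\ne f\in T_U(d,\lambda)$, viewed as a form on $\C^s/U$. Let $\mathcal H$ be a line bundle of degree $D$ on a smooth irreducible projective curve $C$, and let $\gamma\in H^0(\mathcal H)\otimes\C^s/U$. Assume that there are distinct points $c_1,\ldots,c_s\in C$ such that $\gamma(c_i)$ is the class of the $i$-th unit vector, up to a nonzero factor. If $\rho$ is the order of $f$ at $\gamma(p)$ for general $p\in C$, then
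\[
(s-D-2)(d-\rho)\le\mu .
\]
\end{lemma}

\begin{proof}
The values of $\gamma$ span $\C^s/U$. So, for general points $p_1,\ldots,p_\rho\in C$ and $w_h=\gamma(p_h)$, the section $\sigma=(\partial_{w_1}\cdots\partial_{w_\rho}f)\circ\gamma$ of $\mathcal H^{d-\rho}$ is nonzero. It vanishes to order at least $d-\lambda-\rho$ at each $c_i$.

We claim that it vanishes twice at each $p_h$. Choose a local coordinate $z$ and a trivialization of $\mathcal H$ at $p_1$. The form $f'=\partial_{w_2}\cdots\partial_{w_\rho}f$ vanishes along $\gamma$. Thus its differential at $\gamma(z)$ annihilates $\gamma(z)$ and $\gamma'(z)$. Since $w_1=\gamma(z)-z\gamma'(z)+O(z^2)$, the claim follows. Counting the zeros of $\sigma$ gives $(d-\rho)D\ge s(d-\lambda-\rho)+2\rho$, which is the assertion.
\end{proof}

\section{Sets of $n+4$ points}\label{sec:n+4}

If $s=n+4$, the Gale transform lies in a plane. For later use we begin in a more general setting. Let $Q_1,\ldots,Q_s\in\PP^2$ be distinct points with representatives $q_i$, and put $S=\C[y_0,y_1,y_2]$. For a form $B\in S$ write $B_i=B(q_i)$ and $B(q)=(B_1,\ldots,B_s)$. Set
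\[
W_j=\{B(q)\mid B\in[S]_j\}\subset\C^s .
\]
Fix $j\ge1$, a subspace $U\supset W_j$, and a nonzero $f\in T_U(d,\lambda)$ of weight $\mu$. For $(L,B)\in[S]_1\times[S]_{j+1}$ consider the point
\[
t(L,B)=(B_1/L_1,\ldots,B_s/L_s).
\]
Let $\rho$ be the order of $f$ at this point for general $(L,B)$, and put $e=d-\rho$. We record the leading term of $f$ there as
\begin{equation}\label{eq:G}
G(L,B;u)=\sum_{|\beta|=\rho}G_\beta(L,B)\,u^\beta,\qquad
G_\beta=\frac{1}{\beta!}\,(\partial^\beta f)(t(L,B))\prod_{i=1}^sL_i^{\lambda-2\beta_i}.
\end{equation}
Note that $G\ne0$ and that $G$ has degree at most $\lambda$ in each $u_i$.

\begin{proposition}\label{prop:transfer}
With this notation, one has:
\begin{itemize}
\item[(a)] $G_\beta$ is homogeneous of degree $\mu+e$ in $L$ and of degree $e$ in $B$. It depends only on $L$ and the class of $B$ modulo $L$.
\item[(b)] $G(L,B;\cdot)$ is invariant under translation by $(L_i^2w_i)_i$ for every $w\in U$, and by $F(q)$ for every form $F$ of degree $j+2$ in the ideal $(L,B)$.
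\item[(c)] $G_\beta$ is a polynomial function of $(L,B)$, and it lies in $(L_i,B_i)^{\lambda-\beta_i}$ for every $i$.
\item[(d)] For general $L,L'\in[S]_1$, the form $G_\beta(L,\cdot)$ vanishes to order at least $e-\mu/j$ at $(L')^{j+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The degree in $L$ is $s\lambda-2\rho-e=\mu+e$. Adding a multiple of $L$ to $B$ changes $t(L,B)$ by an element of $W_j\subset U$.

(b) Let $f_\rho$ be the leading form of $f$ at a general point $t(L,B)$. Then $G$ is a multiple of $f_\rho(u_1/L_1^2,\ldots,u_s/L_s^2)$. The form $f_\rho$ is invariant under $U$. All derivatives of $f$ of order $\rho-1$ vanish on the image of $t$, so $f_\rho$ is also invariant under the tangent vectors to this image. These are the vectors $((L_iB'_i-B_iL'_i)/L_i^2)_i$ with $L'\in[S]_1$ and $B'\in[S]_{j+1}$.

(c) Let $\cO_i$ be the ring obtained from the polynomial functions of $(L,B)$ by inverting all $L_h$ with $h\ne i$. If $\beta_i=0$, then $G_\beta\in(L_i,B_i)^\lambda\cO_i$ because $\partial^\beta f$ has degree at most $\lambda$ in $t_i$. Now choose a linear form $L'$ with $L'_i=1$, and put $w=(BL')(q)$. By (b),
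\[
G(L,B;u)=G\Big(L,B;u-\frac{u_i}{B_i}w\Big),
\]
and the $i$-th entry of the last argument is zero. Comparing coefficients gives $B_i^{\beta_i}G_\beta\in(L_i,B_i)^\lambda\cO_i$ for every $\beta$. Hence $G_\beta$ has no pole along $L_i=0$, and so it is a polynomial. Since the points are distinct, no $L_h$ with $h\neq i$ vanishes on the linear space $L_i=B_i=0$. Thus $G_\beta$ vanishes there to order at least $\lambda-\beta_i$.

(d) Consider the vector of polynomials
\[
\gamma(z)=t\big(L+zL',(L')^{j+1}\big)\prod_{i=1}^s(L_i+zL'_i).
\]
At the $s$ distinct values $z=-L_i/L_i'$ it is a nonzero multiple of the $i$-th unit vector. At infinity we have
\[
\frac{(L_i')^{j+1}}{L_i+zL'_i}=\sum_{h\ge0}(-L_i)^h(L_i')^{j-h}z^{-h-1},
\]
and the terms with $h\le j$ form vectors in $W_j$. So $\gamma$ has degree at most $s-j-2$ modulo $U$. By Lemma~\ref{lem:along curve}, the order of $f$ at $\gamma(z)$ is at least $d-\mu/j$ for general $z$, and hence for $z=0$. Therefore $\partial^\beta f$ has order at least $e-\mu/j$ at $t(L,(L')^{j+1})$.
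\end{proof}

For $j=1$ we now restrict $G$ to a surface. (For rational surfaces through $n+4$ points that are parametrized by the Gale dual plane, compare \cite{Do}.)

\begin{corollary}\label{cor:plane}
Assume $U\supset W_1$ and $T_U(d,\lambda)\neq0$. Then there are affine coordinates $(x,y)$, in which $Q_i=(\xi_i,\eta_i)$, and a nonzero polynomial $H=\sum_\beta H_\beta(x,y)u^\beta$, homogeneous in $u$ and of degree at most $\lambda$ in each $u_i$, such that:
\begin{itemize}
\item[(a)] $\deg H_\beta\le\mu$ and $\mult_{Q_i}H_\beta\ge\lambda-\beta_i$ for all $\beta$ and $i$;
\item[(b)] $H$ is invariant under translation of $u$ by $(\chi(\xi_i)-\chi(x))_i$ for every polynomial $\chi$ in one variable of degree at most three.
\end{itemize}
\end{corollary}

\begin{proof}
Modulo a linear form, a general quadric is a product of two independent linear forms. So $G(y_1,y_0y_2;u)\neq0$ in general coordinates. We may normalize $y_0(q_i)=1$. Put $L=y_1-xy_0$, $B=y_0(y_2-yy_0)$, and $H=G(L,B;u)$. Then $L_i=\xi_i-x$ and $B_i=\eta_i-y$. The multiplicities are given by Proposition~\ref{prop:transfer}(c). The vectors in (b) are the values of cubics divisible by $L$. Finally, $y_0\equiv y_1/x$ modulo $L$, so Proposition~\ref{prop:transfer}(a) gives
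\[
H_\beta=x^{\mu}\,G_\beta\Big(\frac{y_1}{x}-y_0,\ y_1\big(y_2-\frac{y}{x}y_1\big)\Big).
\]
Thus $x^{-\mu}H_\beta$ is a polynomial in $1/x$ and $y/x$, which means $\deg H_\beta\le\mu$.
\end{proof}

Taking $\chi(x)=x$, we see that Lemma~\ref{lem:average} applies to $H(p;\cdot)$ for a general point $p$ of the plane.

\begin{theorem}\label{thm:n+4}
Let $Z\subset\PP^n$ be a set of $n+4$ points with Gale transform $Z'\subset\PP^2$. Then:
\begin{itemize}
\item[(a)] $\tau(Z)\ge\min\{3,\wa(I_{Z'})\}$.
\item[(b)] At least half of the points of $Z'$ lie on a curve of degree less than $4\tau(Z)$.
\end{itemize}
\end{theorem}

\begin{proof}
Here $W=W_1$. Assume $T_W(d,\lambda)\ne0$, and let $H$ be as in Corollary~\ref{cor:plane}.

(a) Put $\partial=\sum_i\partial_{u_i}$ and $\partial_\chi=\sum_i\chi(\xi_i)\partial_{u_i}$. Let $r\geq 0$ be the largest integer such that $H'=\partial^rH$ is not zero. Since $\partial_\chi H=\chi(x)\partial H$, we get
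\[
\partial_\chi^rH=\chi(x)^rH'\qquad\text{if }\deg\chi\le3.
\]
The choice $\chi=x^3$ shows that the coefficients of $H'$ have degree at most $\mu-3r$. If $\chi=x-\xi_i$, then $\partial_\chi$ does not involve $\partial_{u_i}$. Hence the coefficients of $H'|_{u_i=0}$ have multiplicity at least $\lambda-r$ at $Q_i$. Since $\partial H'=0$, we have $H'(u)=H'(u_1-u_i,\ldots,u_s-u_i)$. So the same bound holds for all coefficients of $H'$. If $\mu<3\lambda$, it follows that $r<\lambda$ and
\[
\wa(I_{Z'})\le\frac{\mu-3r}{\lambda-r}\le\frac{\mu}{\lambda}.
\]

(b) Apply Lemma~\ref{lem:average} to the indicator function of $[0,\lambda/2]$. It gives a nonzero $H_\beta$ with multiplicity at least $\lambda/2$ on a subset $Y\subset Z'$ of at least $s/2$ points. So $\wa(I_Y)\le2\mu/\lambda$. Chudnovsky's inequality $\alpha(I_Y)+1\le2\wa(I_Y)$ for points in the plane \cite{Ch} yields $\alpha(I_Y)\le4\mu/\lambda-1$. Now take $\mu/\lambda$ close to $\tau(Z)$.
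\end{proof}

For very general points we use an inequality of Xu \cite{Xu}. If an irreducible plane curve of degree $\delta$ has multiplicities $m_1,\ldots,m_r\geq 1$ at very general points, then $\delta^2\ge\sum_i m_i^2-\min_i m_i$.

\begin{theorem}\label{thm:general}
Let $Z\subset\PP^n$ be a set of $n+4$ very general points, where $n\ge5$. Then
\[
\wa(I_Z)=1+\frac{2}{n+2-\tau(Z)}\qquad\text{and}\qquad\sqrt{\frac{n-2}{3}}\le\tau(Z)<\sqrt{n+4}+2 .
\]
\end{theorem}

\begin{proof}
The first formula is \eqref{eq:tau}. Assume $T_W(d,\lambda)\ne0$, and apply Lemma~\ref{lem:average} with $\varphi(h)=(\lambda-h)^2$. We obtain a plane curve of degree at most $\mu$ with multiplicity at least $b_i$ at $Q_i$, where $0\le b_i\le\lambda$ and $b=\sum_ib_i^2\ge s\lambda^2/3$.

We claim that every irreducible curve of degree $\delta$ with multiplicities $m_i$ at the $Q_i$ satisfies
\[
\sum_ib_im_i\le\delta\sqrt{b+2\lambda^2}.
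\]
Let $r$ be the number of nonzero $m_i$. The claim is clear if $r\le1$. Otherwise, Xu's inequality gives $\delta^2\ge(1-\frac1r)\sum_i m_i^2$. The sum $b'$ of the $b_i^2$ with $m_i\ne0$ is at most $\min\{b,r\lambda^2\}$. So the Cauchy--Schwarz inequality yields
\[
\Big(\sum_ib_im_i\Big)^2\le\delta^2\Big(b'+\frac{b'}{r-1}\Big)\le\delta^2(b+2\lambda^2),
\]
as claimed. Summing over the components of our curve gives $b\le\mu\sqrt{b+2\lambda^2}$. Hence $\mu>0$ and $\mu^2\ge b-2\lambda^2\ge\lambda^2(n-2)/3$.

For the upper bound, let $k$ be the least integer with $k\ge\sqrt s$ and $k\equiv s\pmod 2$. Then $d=(s-k)/2\le\binom k2$. Let $V_0\subset[S]_{k-2}$ and $V_1\subset[S]_{k-1}$ consist of the forms vanishing at $\binom k2-d$ further general points. They have dimensions $d$ and $s-d$. Let $f$ be the determinant of
\[
V_0\oplus V_1\to\C^s,\qquad (F_0,F_1)\mapsto\big(t_iF_0(q_i)+F_1(q_i)\big)_i .
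\]
Since $[S]_1V_0\subset V_1$, translation by $W$ amounts to column operations. Thus $f\in T_W(d,1)$. The coefficient of $t_1\cdots t_d$ is nonzero because the points are general. Hence $\tau(Z)\le k$.
\end{proof}

\section{Sets whose Gale transform lies on a curve}\label{sec:curve}

We begin with the upper bound for the regularity, keeping the notation of the previous section.

\begin{proposition}\label{prop:upper}
Assume that $Q_1,\ldots,Q_s$ are smooth points of an irreducible plane curve $C'$ of degree $k\ge2$, that $U\supset W_1$, and that $T_U(d,\lambda)\neq0$. Then
\[
\mu\ge k\lambda-\frac{k^3(\lambda+1)}{2s}.
\]
If $s\ge k^2(\lambda+1)$, then $\mu\ge k\lambda$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the equation of $C'$. Write the polynomial of Corollary~\ref{cor:plane} as $H=\Gamma^\nu H'$ with $\Gamma\nmid H'$, and put $\delta=\lambda-\nu$. If $\delta\le0$, then $\mu\ge k\nu\ge k\lambda$. So let $\delta\ge1$.

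For a general point $p\in C'$, apply Lemma~\ref{lem:average} to $H'(p;\cdot)$ with $\varphi(h)=\max\{\delta-h,0\}$. We find a coefficient $H'_\beta$ that does not vanish at $p$ and whose multiplicities at the $Q_i$ add up to at least $\frac{s\delta(\delta+1)}{2(\lambda+1)}$. Its degree is at most $\mu-k\nu$. Intersecting with $C'$, B\'ezout's theorem gives
\[
\mu\ge k\lambda-k\delta+\frac{s\,\delta(\delta+1)}{2k(\lambda+1)} .
\]
If $s\ge k^2(\lambda+1)$, the right-hand side is at least $k\lambda$. The first claim follows by replacing $\delta(\delta+1)$ by $\delta^2$ and minimizing over $\delta$.
\end{proof}

From now on we allow any $s\ge n+4$ and make the following assumption.
\begin{itemize}
\item[$(*)$] The Gale transform $Z'$ lies on a smooth irreducible curve $C\subset\PP^{s-n-2}$ of degree $k\le s-3$ and genus $g\ge1$.
\end{itemize}
A general projection (the identity if $s=n+4$) maps $C$ birationally onto a nodal plane curve $C'$ of degree $k$. It maps the $Q_i$ to distinct smooth points of $C'$. The spaces $W_j$ will refer to these points. In particular, $W_1\subset W$.

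The extremal forms are equations of theta divisors. Let $M$ be a vector bundle of rank $\lambda$ on $C$ with $H^1(M)=0$ and $h^0(M)=d=(s-k)\lambda/2$. Then $H^1(M(1))=0$ and $h^0(M(1))=s\lambda-d$. Using $q_i$ to trivialize $\cO(1)$ at $Q_i$, let $f_M$ be the determinant of
\begin{equation}\label{eq:theta}
H^0(M)\oplus H^0(M(1))\to\bigoplus_{i=1}^sM|_{Q_i},\qquad(\sigma_0,\sigma_1)\mapsto\big(t_i\sigma_0(Q_i)+\sigma_1(Q_i)\big)_i .
\end{equation}
As in the proof of Theorem~\ref{thm:general}, one has $f_M\in T_W(d,\lambda)$.

\begin{proposition}\label{prop:lower}
Assume $(*)$. If $(s-k)\lambda$ is even, there is such a bundle $M$ with $f_M\neq0$. For every $\lambda$ one has $T_W(\lfloor(s-k)\lambda/2\rfloor,\lambda)\neq0$.
\end{proposition}

\begin{proof}
Using direct sums, it is enough to prove the first claim for $\lambda=1$ if $s-k$ is even, and for $\lambda=2$ if $s-k$ is odd.

In the first case, split $Z'=J\cup J'$ with $|J|=(s-k)/2$. Let $M$ be a general line bundle of degree $g-1+|J|$. Then $M(-J)$ and $M(1)(-J')$ are general of degree $g-1$, so they have no cohomology. Hence $H^1(M)=0$, and the coefficient of $\prod_{Q_i\in J}t_i$ in $f_M$ is not zero.

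In the second case, split $Z'=J\cup J'\cup\{Q_h\}$ with $|J|=(s-k-1)/2$. The line bundle $N=\cO(J'-J)(-1)$ has degree zero. We may assume that it is not trivial, by exchanging $Q_h$ with a point of $J$ if necessary. Put $M_0=\cO(J)\oplus\cO(J')(-1)$. Both $M_0(-J)=\cO\oplus N$ and $M_0(1)(-J')=N^{-1}\oplus\cO$ have $h^0=1$ and $h^1=2g-1$. By Serre duality, as long as $h^1>0$, a general elementary modification that raises the degree by one lowers $h^1$ and preserves $h^0$. After $2g-1$ of them we get a bundle $M\supset M_0$ such that $M(-J)$ and $M(1)(-J')$ have $h^0=1$ and $h^1=0$. Their two sections are independent at $Q_h$. So $H^1(M)=0$, $h^0(M)=s-k$, and the map
\[
(\sigma_0,\sigma_1)\mapsto\big(\sigma_0|_J,\ \sigma_1|_{J'},\ \sigma_0(Q_h)+\sigma_1(Q_h)\big)
\]
is injective. Its determinant is the coefficient of $t_h\prod_{Q_i\in J}t_i^2$ in $f_M$.

Finally, let $s-k$ and $\lambda$ be odd. Apply the first construction to $s-1$ of the points, and multiply by the $\frac{\lambda-1}{2}$-th power of the form from the second construction.
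\end{proof}

Combining the two propositions gives the main result of this section.

\begin{theorem}\label{thm:reg}
Assume $(*)$. Then, for all $a\ge2$ and $m\ge1$,
\[
\reg R/(\ell_1^a,\ldots,\ell_s^a)\ge\left\lfloor\frac{(s-k)(a-1)}{2}\right\rfloor
\quad\text{and}\quad
\alpha(I_Z^{(m)})\le\left\lceil\frac{(s-k)m}{s-k-2}\right\rceil .
\]
The first inequality is an equality if $s\ge k^2a$, and the second one is if $2m\le(s-k-2)\lfloor s/k^2\rfloor$. If $k=3$ and $s\ge9$, both are equalities for all $a$ and $m$. Moreover,
\[
k-\frac{k^3}{2s}\le\tau(Z)\le k .
\]
\end{theorem}

\begin{proof}
The bound for the regularity, and equality for $s\ge k^2a$, follow from Lemma~\ref{lem:dictionary} and Propositions~\ref{prop:upper} and~\ref{prop:lower}. So do the bounds for $\tau(Z)$, if one applies Proposition~\ref{prop:upper} to high powers of a form.

The number $d=\lceil\frac{(s-k)m}{s-k-2}\rceil$ is the least integer with $2d\le(s-k)(d-m)$. The bound for the regularity with $a=d-m+1$ shows $[I_Z^{(m)}]_d\ne0$. Equality in that bound for $a=d-m=\lceil\frac{2m}{s-k-2}\rceil$, which is trivial if $a=1$, shows $[I_Z^{(m)}]_{d-1}=0$. This gives the claims about initial degrees.

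If $k=3$, then $C$ is a plane cubic. For $s\ge9$, B\'ezout's theorem gives $\wa(I_{Z'})=3$. Theorem~\ref{thm:n+4}(a) then yields $\mu\ge3\lambda$ with no restriction on $\lambda$.
\end{proof}

\begin{corollary}\label{cor:on curve}
Let $X\subset\PP^n$ be a smooth nonspecial linearly normal curve of genus $g\ge1$, and let $Z\subset X$ consist of $s\ge n+g+3$ points. If $2\le a\le (n+g+3)/(2g+1)^2$, then
\[
\reg R/(\ell_1^a,\ldots,\ell_s^a)=\left\lfloor\frac{(n+2-g)(a-1)}{2}\right\rfloor .
\]
If $g=1$ and $n\ge5$, this holds for all $a$, and $\alpha(I_Z^{(m)})=\lceil\frac{(n+1)m}{n-1}\rceil$ for all $m$.
\end{corollary}

\begin{proof}
By Serre duality, $W=H^0(K_X(Z)(-1))$. This line bundle has degree $k=s-n+g-2\ge2g+1$, so it is very ample and $(*)$ holds. Apply the inequalities of Theorem~\ref{thm:reg} to $Z$, and the equalities to a subset of $n+g+3$ points.
\end{proof}

\section{The Verlinde formula}\label{sec:Verlinde}

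For $g\ge2$ and integers $\lambda\geq 1$ and $\Delta$ such that $\lambda\Delta$ is even, put
\[
v_g(\lambda,\Delta)=\left(\frac{\lambda+2}{2}\right)^{g-1}\sum_{i=1}^{\lambda+1}(-1)^{\Delta(i+1)}\left(\sin\frac{i\pi}{\lambda+2}\right)^{2-2g}.
\]
It depends on $\Delta$ only through its parity. We use the Verlinde formula in the following two forms. Part (a) is in \cite[Sections 5 and 7]{Th}, which builds on \cite{Be}. For the passage to the moduli stack in (b), see \cite{BL}.

\begin{theorem}\label{thm:Thaddeus}
Let $\Lambda$ be a line bundle of degree $\Delta$ on a smooth projective curve $C$ of genus $g\ge2$, and let $\lambda\Delta$ be even.
\begin{itemize}
\item[(a)] Assume $\Delta\ge4g$, and embed $C$ by $|K_C\otimes\Lambda|$. The forms of degree $\lambda\Delta/2$ that vanish to order at least $\lambda\Delta/2-\lambda$ along $C$ form a space of dimension $v_g(\lambda,\Delta)$.
\item[(b)] Let $\mathcal M$ be the smooth irreducible moduli stack of rank two bundles $E$ with determinant $\Lambda$. Let $M$ be a bundle of rank $\lambda$ with $\chi(E\otimes M)=0$, and let $\Theta_M$ be the line bundle on $\mathcal M$ with fibers $\det R\Gamma(E\otimes M)^{-1}$. Then $h^0(\mathcal M,\Theta_M)=v_g(\lambda,\Delta)$.
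\end{itemize}
\end{theorem}

To get from finitely many points to the situation of (a), we enlarge the group of translations step by step. For subspaces $U,U'\subset\C^s$, let $U\cdot U'$ be the span of the coordinatewise products of their elements.

\begin{proposition}\label{prop:raise}
Assume that $Q_1,\ldots,Q_s$ are smooth points of an irreducible plane curve $C'$ of degree $k\geq 2$. Let $U\supset W_j$, $2d=(s-jk)\lambda$, and $s>7jk^2(\lambda+1)$. Then there is an injective linear map
\[
T_U(d,\lambda)\to T_{W_2\cdot U}(d-k\lambda,\lambda).
\]
\end{proposition}

\begin{proof}
Let $0\neq f\in T_U(d,\lambda)$. Its weight is $\mu=jk\lambda$. We determine the polynomial $G$ of \eqref{eq:G} in three steps.

(I) Let $\Res(L,B)$ be the resultant of $L$, $B$, and the equation of $C'$. It has degree $k(j+1)$ in $L$ and degree $k$ in $B$, and it is unchanged if a multiple of $L$ is added to $B$. Its zero set is irreducible because $C'$ is. If the line $L$ is transversal to $C'$, then $\Res(L,\cdot)$ is the product of the evaluations at the $k$ points of intersection. It follows that $\Res$ is an irreducible polynomial and that it vanishes to order exactly one along each space $L_i=B_i=0$.

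Write $G=\Res^\nu G'$ with $\Res\nmid G'$, and put $\delta=\lambda-\nu$ and $e'=e-k\nu$. By Proposition~\ref{prop:transfer}, the coefficients $G'_\beta$ have degree $jk\delta+e'$ in $L$ and degree $e'$ in $B$. They vanish to order at least $\delta-\beta_i$ along $L_i=B_i=0$.

Fix a nonzero $G'_\beta$ and a general $L$. Then $G'_\beta(L,\cdot)$ is a form of degree $e'$ on the $(j+2)$-dimensional space $[S/(L)]_{j+1}$. By Proposition~\ref{prop:transfer}(d), it vanishes to order at least $e-k\lambda=e'-k\delta$ at a general $(j+1)$-st power, since $\Res$ does not vanish there. With respect to a basis of such powers, it therefore has degree at most $k\delta$ in each coordinate. Hence
\begin{equation}\label{eq:e'}
\delta\ge0\qquad\text{and}\qquad 0\le e'\le(j+2)k\delta .
\end{equation}

(II) We show $\delta=0$. Choose a general pair $(L^0,B^0)$ on the hypersurface $\Res=0$, with common zero $p_0\in C'$. Then $G'(L^0,B^0;\cdot)$ is not zero. It is invariant under translation by $(L^0)^{j+2}(q)$, which has no zero entry. Lemma~\ref{lem:average} provides $\beta$ with $G'_\beta(L^0,B^0)\ne0$ and
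\[
\sum_i\max\{\delta-\beta_i,0\}\ge\frac{s\,\delta(\delta+1)}{2(\lambda+1)} .
\]
There are vectors $P,P'\in\C^3$ and a form $F\in[S]_j$ such that $L^0=\det(P,p_0,\cdot)$ and $B^0\equiv F\cdot\det(P',p_0,\cdot)$ modulo $L^0$. Consider the ternary form
\[
p\mapsto G'_\beta\big(\det(P,p,\cdot),\ F\cdot\det(P',p,\cdot)\big).
\]
It does not vanish at $p_0$, and its multiplicity at $Q_i$ is at least $\delta-\beta_i$. By \eqref{eq:e'}, its degree is $jk\delta+2e'\le7jk\delta$. Intersecting with $C'$ gives
\[
7jk^2\delta\ge\frac{s\,\delta(\delta+1)}{2(\lambda+1)} .
\]
By the assumption on $s$, this forces $\delta=0$.

(III) Now \eqref{eq:e'} gives $e'=0$. Thus $\rho=d-k\lambda$ and $G=\Res^\lambda\cdot\, G'(u)$, where $G'$ does not depend on $(L,B)$. Since $\rho$ is the same for all nonzero $f$, the assignment $f\mapsto G'$ is linear and injective. By Proposition~\ref{prop:transfer}(b), $G'$ is invariant under $(L_i^2w_i)_i$ for all $L$ and all $w\in U$. These vectors span $W_2\cdot U$ because squares span $[S]_2$.
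\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{thm:Verlinde}
Let $Z\subset\PP^n$ be a set of $s\ge n+4$ points whose Gale transform lies on a smooth irreducible curve $C$ of degree $k$ and genus $g\ge2$. Let $a\ge2$ be an integer such that $s\ge7k^3a^2$ and $(s-k)(a-1)$ is even. Then $A=R/(\ell_1^a,\ldots,\ell_s^a)$ has regularity $d=(s-k)(a-1)/2$, and
\[
\dim[A]_d=v_g(a-1,s-k).
\]
\end{theorem}

\begin{proof}
The regularity is given by Theorem~\ref{thm:reg}. Put $\lambda=a-1$. By Lemma~\ref{lem:dictionary}, we have to compute the dimension of $T=T_W(d,\lambda)$.

(I) Let $j$ be the odd number in $\{ka,ka+1\}$, and put $\Delta=s-jk$. Note that $2g<k^2$, so $jk>2ga$ and $\Delta\ge4g$. Apply Proposition~\ref{prop:raise} to the nodal plane model $C'$ of $C$, successively with $1,3,\ldots,j-2$ in place of $j$. This gives an injection
\[
T\hookrightarrow T_U(\lambda\Delta/2,\lambda),\qquad\text{where } U=W_{j-1}\cdot W .
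\]

We claim that $U$ is the image of $H^0(C,\cO(j))$ in $\C^s$. It suffices to show that the products of linear forms on $\PP^{s-n-2}$ with elements of $[S]_{j-1}$ span $H^0(C,\cO(j))$. Their span contains the image of $[S]_j$. This is $H^0(C',\cO(j))$, the space of sections that agree at the two points over each node. For each node there is a linear form that does not agree at these two points. There is also an element of $[S]_{j-1}$ that vanishes at all nodes except this one, because the nodes lie in a complete intersection of type $(k,k-1)$ and $j\ge2k$. The claim follows.

(II) Put $\Lambda=\cO_C(Z')(-j)$, a line bundle of degree $\Delta$. Since $H^1(C,\cO(j))=0$, Step (I) gives
\[
\C^s/U=H^1(\Lambda^{-1})=H^0(K_C\otimes\Lambda)^* .
\]
The embedding of $C$ by $|K_C\otimes\Lambda|$ sends $Q_i$ to the class of the $i$-th unit vector, and it has degree $D=s-jk+2g-2$. Let $\rho$ be the order along $C$ of a nonzero form in $T_U(\lambda\Delta/2,\lambda)$. Lemma~\ref{lem:along curve} gives
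\[
(jk-2g)(\lambda\Delta/2-\rho)\le jk\lambda .
\]
As $jk>2g(\lambda+1)$, it follows that $\lambda\Delta/2-\rho\le\lambda$. Since $\Delta\equiv s-k\pmod2$, Theorem~\ref{thm:Thaddeus}(a) yields $\dim T\le v_g(\lambda,s-k)$.

(III) For the reverse inequality, put $E=\cO_C\oplus\cO_C(1)$. For $t\in(\PP^1)^s$, let $E_t\subset E$ be the sheaf of pairs $(\sigma_0,\sigma_1)$ with $t_i\sigma_0(Q_i)+\sigma_1(Q_i)=0$ for all $i$. This family defines a morphism $\psi$ from $(\PP^1)^s$ to the stack $\mathcal M$ of bundles with determinant $\cO(1)(-Z')$.

We claim that $\psi$ is dominant. The transpose of its differential at $t$ takes a traceless map $E_t\to E_t\otimes K_C$, views it as a meromorphic map $E\to E\otimes K_C$, and returns its residues at the $Q_i$. So its kernel consists of the traceless maps $\Phi:E\to E\otimes K_C$ that preserve the $s$ lines defined by $t$. All traceless maps $E\to E\otimes K_C$ form a space of dimension at most $3g+k$, and a nonzero one vanishes at no more than $2g-2+k$ points. Impose the conditions for general $t_1,\ldots,t_s$ one at a time. If some $\Phi\neq0$ satisfied all of them, the dimension would have dropped at every $Q_i$ with $\Phi(Q_i)\ne0$. This is impossible because $s>5g+2k$. Thus the differential is surjective for general $t$, which proves the claim.

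(IV) Let $M$ be a bundle of rank $\lambda$ with $f_M\neq0$, as in Proposition~\ref{prop:lower}. The map \eqref{eq:theta} computes the cohomology of $E_t\otimes M$. Hence $\psi^*\Theta_M=\cO(\lambda,\ldots,\lambda)$, and the canonical section of $\Theta_M$ pulls back to $f_M$. Any section of $\Theta_M$ pulls back to a polynomial $f$ of degree at most $\lambda$ in each $t_i$, and $f/f_M$ depends only on the isomorphism class of $E_t$. The automorphisms of $E$ show that $E_{ct+w}\cong E_t$ for $c\in\C^*$ and $w\in W$. Since $f_M\in T$, we conclude that $f\in T$. By Step (III), $\psi^*$ is injective. So Theorem~\ref{thm:Thaddeus}(b) gives $\dim T\ge v_g(\lambda,s-k)$.
\end{proof}

\section{A Castelnuovo lemma}\label{sec:Castelnuovo}

Theorem~\ref{thm:n+4}(a) reduces the study of small Waldschmidt constants in $\PP^n$ to the plane. There we need the following observation.

\begin{lemma}\label{lem:conic}
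Let $Y\subset\PP^2$ consist of at least $12$ points, no three of them collinear. If $\wa(I_Y)<3$, then a smooth conic contains all but at most one of the points.
\end{lemma}

\begin{proof}
A singular conic contains at most four points of $Y$. Assume that every conic misses at least two. We exhibit a curve $\Gamma$ of degree $\delta$ and weights $0\le w_i\le\mult_{Q_i}\Gamma$ for the points $Q_i\in Y$ such that $\sum_i w_i=3\delta$ and
\begin{equation}\label{eq:nef}
\sum_iw_i\mult_{Q_i}D\le\delta\deg D
\end{equation}
for each component $D$ of $\Gamma$. By B\'ezout's theorem, \eqref{eq:nef} then holds for all curves $D$, and so $\wa(I_Y)\ge3$. Points that are not mentioned get weight zero.

If a conic contains eight points, give them weight one, and give two points off the conic weight two. Let $\Gamma$ be the conic plus twice the line through these two points.

If a conic contains exactly seven points, add a conic through five other points, and give these twelve points weight one.

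Otherwise, no conic contains more than six points, so a cubic through nine of the points is irreducible. If nine points of $Y$ are smooth points of it, give them weight one and let $\Gamma$ be the cubic. If not, the cubic contains exactly nine points of $Y$, one of which is a double point. Give this point weight two, and give weight one to the other eight and to two points off the cubic. Let $\Gamma$ be the cubic plus the line through the last two points.

In each case \eqref{eq:nef} is immediate.
\end{proof}

\begin{theorem}\label{thm:Castelnuovo}
Let $n\ge8$, and let $Z\subset\PP^n$ be a finite set of at least $n+5$ points in linearly general position. Then
\[
\wa(I_Z)<\frac{n+1}{n-1}
\]
if and only if $Z$ lies on a rational normal curve.
\end{theorem}

\begin{proof}
Let $Z$ lie on a rational normal curve. If $n$ is even, the Hankel determinant has degree $\frac{n+2}{2}$ and multiplicity $\frac n2$ along the curve. So $\wa(I_Z)\le\frac{n+2}{n}<\frac{n+1}{n-1}$. If $n$ is odd, project from $P\in Z$ and take the cone over the Hankel hypersurface in $\PP^{n-1}$. It has degree $\frac{n+1}2$, multiplicity $\frac{n-1}2$ along the curve, and multiplicity $\frac{n+1}2$ at $P$. The union of these cones over all $P\in Z$ gives the strict inequality.

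For the converse we may assume $|Z|=n+5$, since $n+3$ of the points lie on a unique rational normal curve. Then $Z'\subset\PP^3$ is in linearly general position. The Gale transform of $Z\setminus\{P_i\}$ is the projection $Y_i$ of $Z'\setminus\{Q_i\}$ from $Q_i$. By \eqref{eq:tau}, the assumption implies $\tau(Z\setminus\{P_i\})<3$. So $\wa(I_{Y_i})<3$ by Theorem~\ref{thm:n+4}(a). By Lemma~\ref{lem:conic}, each $Q_i$ is the vertex of a quadric cone $K_i$ of rank three that contains all but at most one of the points of $Z'$.

There are more pairs of points than points, so there are $i\neq h$ with $Q_h\in K_i$ and $Q_i\in K_h$. The quartic curve $K_i\cap K_h$ then contains the line $Q_iQ_h$. Its other components have total degree at most three and contain at least $n+1\ge9$ points of $Z'$. A line contains at most two points of $Z'$, and a plane at most three. Hence these nine points lie on a twisted cubic $X$.

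Every cone $K_r$ contains at least eight points of $X$, and thus contains $X$. Its vertex $Q_r$ must lie on $X$, because the projection of a twisted cubic from a point off the curve cannot be a conic. So $Z'\subset X$, and therefore $Z$ lies on a rational normal curve.
\end{proof}

The bound is optimal. By Corollary~\ref{cor:on curve}, any $n+4$ or more points on an elliptic normal curve have Waldschmidt constant $\frac{n+1}{n-1}$.

\section{Final Comments and Open Problems}

Theorem~\ref{thm:general} shows that the Waldschmidt constant of $n+4$ very general points exceeds $\frac{n+2}{n}$ by a quantity of order $n^{-3/2}$. It leaves a factor of $\sqrt3$ undecided.

\begin{question}
For $n+4$ very general points, does $\tau(Z)/\sqrt n$ converge as $n\to\infty$, and what is the limit?
\end{question}

We have not tried to optimize the bound $s\ge7k^3a^2$ in Theorem~\ref{thm:Verlinde}. A more basic issue is whether a restriction on $a$ is needed at all. For $k=3$ the regularity formula holds without one.

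\begin{question}
Assume $(*)$ with $s=n+4$ and $k\ge4$. Is $\tau(Z)=k$ when $s$ is large, or does the formula for the regularity in Theorem~\ref{thm:reg} fail for large $a$?
\end{question}

Finally, Theorem~\ref{thm:n+4} and Lemma~\ref{lem:conic} also apply to $n+4$ points in linearly general position with $n\ge8$ and $\wa(I_Z)<\frac{n+1}{n-1}$. They show that all but at most one of the points of $Z'$ lie on a conic. We do not know whether an exceptional point can occur, that is, whether Theorem~\ref{thm:Castelnuovo} is already true for $n+4$ points.

\begin{thebibliography}{99}

\bibitem{ACKM} C.~Araujo, A.-M.~Castravet, I.~Kaur, and D.~Martinelli, \emph{Blowups, Gale duality, and moduli spaces}, Preprint, 2026, arXiv:2605.27152.

\bibitem{ALY} A.~Atanasov, E.~Larson, and D.~Yang, \emph{Interpolation for normal bundles of general curves}, Mem.\ Amer.\ Math.\ Soc.\ {\bf 257} (2019), no.~1234.

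\bibitem{BL} A.~Beauville and Y.~Laszlo, \emph{Conformal blocks and generalized theta functions}, Comm.\ Math.\ Phys.\ {\bf 164} (1994), 385--419.

\bibitem{Be} A.~Bertram, \emph{Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space}, J.\ Differential Geom.\ {\bf 35} (1992), 429--469.

\bibitem{BoL} M.~Boij and S.~Lundqvist, \emph{A classification of the weak Lefschetz property for almost complete intersections generated by uniform powers of general linear forms}, Algebra Number Theory {\bf 17} (2023), 111--126.

\bibitem{BoL2} M.~Boij and S.~Lundqvist, \emph{On the Hilbert series of ideals generated by general linear forms}, Preprint, 2026, arXiv:2608.22823.

\bibitem{CCF} C.~Casagrande, G.~Codogni, and A.~Fanelli, \emph{The blow-up of $\PP^4$ at 8 points and its Fano model, via vector bundles on a del Pezzo surface}, Rev.\ Mat.\ Complut.\ {\bf 32} (2019), 475--529.

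\bibitem{Ch} G.~V.~Chudnovsky, \emph{Singular points on complex hypersurfaces and multidimensional Schwarz lemma}, In: Seminar on Number Theory, Paris 1979--80, Progr.\ Math.\ {\bf 12}, Birkh\"auser, 1981, 29--69.

\bibitem{Do} I.~Dolgachev, \emph{On certain families of elliptic curves in projective space}, Ann.\ Mat.\ Pura Appl.\ {\bf 183} (2004), 317--331.

\bibitem{EP} D.~Eisenbud and S.~Popescu, \emph{The projective geometry of the Gale transform}, J.\ Algebra {\bf 230} (2000), 127--173.

\bibitem{EI} J.~Emsalem and A.~Iarrobino, \emph{Inverse system of a symbolic power I}, J.\ Algebra {\bf 174} (1995), 1080--1090.

\bibitem{HS} T.~H.~H\`a and A.~Sivakumar, \emph{Polynomial interpolation and the Waldschmidt constant of points in projective space}, Preprint, 2026, arXiv:2608.16040.

\bibitem{Ito} A.~Ito, \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, Preprint, 2026, arXiv:2612.12634.

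\bibitem{LPS} A.~Laface, E.~Postinghel, and L.~J.~Santana S\'anchez, \emph{On linear systems with multiple points on a rational normal curve}, arXiv:2205.04184.

\bibitem{Mu} S.~Mukai, \emph{Geometric realization of $T$-shaped root systems and counterexamples to Hilbert's fourteenth problem}, In: Algebraic transformation groups and algebraic varieties, Encyclopaedia Math.\ Sci.\ {\bf 132}, Springer, 2004, 123--129.

\bibitem{NT} U.~Nagel and B.~Trok, \emph{Interpolation and the weak Lefschetz property}, arXiv:1811.02051.

\bibitem{OAI} OpenAI, \emph{Maximal multipoint Seshadri constants in higher dimensions}, Preprint, 2026.

\bibitem{SX} B.~Sturmfels and Z.~Xu, \emph{Sagbi bases of Cox--Nagata rings}, J.\ Eur.\ Math.\ Soc.\ {\bf 12} (2010), 429--459.

\bibitem{Th} M.~Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent.\ Math.\ {\bf 117} (1994), 317--353.

\bibitem{Xu} G.~Xu, \emph{Curves in $\PP^2$ and symplectic packings}, Math.\ Ann.\ {\bf 299} (1994), 609--613.

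\end{thebibliography}
\end{document}
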